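\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\pA}{\mathbf{A}^+}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\edge}{\mathrel{\text{---}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}
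\DeclareMathOperator{\GL}{GL}

\title{On the isomorphism problem for generalized Baumslag-Solitar groups: cancellation of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ascari, Casals-Ruiz and Kazachkov proved that two totally reduced labeled graphs representing the same non-elementary generalized Baumslag-Solitar group are related by moves that keep the number of vertices constant. We give a short proof of their theorem. We classify the labeled graphs whose vertices and edges are all quasi-conjugate, and we show that a redundant vertex can always be eliminated inside such a graph. This yields a cancellation theorem for elementary expansions, from which the result follows. The only external input is Forester's deformation theorem.
\end{abstract}

\section{Introduction}

Dehn's isomorphism problem asks whether one can recognize algorithmically when two finite presentations define the same group. A common line of attack is to cut the groups into simpler pieces, and then to compare the pieces and the gluings. This works best when the decomposition is essentially unique. When it is not, one must understand how the different decompositions of a group are related, and this is hard even if all the pieces are infinite cyclic.

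A group that splits as a finite graph of infinite cyclic groups is called a \textbf{generalized Baumslag-Solitar group} (GBS group). The splitting is recorded by a \textbf{GBS graph}: a finite connected graph with a non-zero integer at each end of each edge. The group is \textbf{non-elementary} if it is not isomorphic to $\bbZ$, $\bbZ^2$ or the Klein bottle group. Forester \cite{For02} showed that any two GBS graphs of a non-elementary group are related by collapses, expansions and sign-changes. The isomorphism problem has since been solved for several subclasses \cite{For06,Lev07,CF08,ACK2}, but it is open in general (see \cite{AC26}).

One difficulty is that expansions create vertices. Clay and Forester \cite{CF09} showed that one can stay among reduced graphs, but one of their moves still changes the number of vertices. Ascari, Casals-Ruiz and Kazachkov \cite{ACK1} removed this difficulty by introducing two further moves, the swap and the connection, and proving the following theorem. All the terms are defined in Section \ref{sec:prelim}.

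\begin{introthm}[\cite{ACK1}; Theorem \ref{thm:main} below]\label{intro:main}
Let $\Gamma$ and $\Delta$ be totally reduced GBS graphs representing the same non-elementary group. Then they have the same number of vertices, and $\Delta$ can be transformed into $\Gamma$ by a sequence of sign-changes and inductions followed by a sequence of slides, swaps and connections.
\end{introthm}

The purpose of this paper is to give a simpler proof of Theorem \ref{intro:main}.

\paragraph{Cancellation.} Call two graphs with the same vertex set \textit{equivalent} if they are related by edge sign-changes, slides, swaps and connections. Forester's theorem implies that $\Gamma$ and $\Delta$ become equivalent after enough leaves have been attached to both. Theorem \ref{intro:main} then reduces quickly to the following statement, which has no reducedness hypothesis.

\begin{introthm}[Theorem \ref{thm:cancel}]\label{intro:cancel}
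Two graphs with the same vertex set that become equivalent after attaching a leaf to each, with the same new vertex, are equivalent.
\end{introthm}

\paragraph{Homogeneous graphs.} Call a graph \textit{homogeneous} if, among the generators of its vertex groups and edge groups, each one is conjugate to a power of each other one. For these graphs cancellation is immediate, because they are classified by invariants that visibly cancel.

\begin{introthm}[Theorem \ref{thm:homog}]\label{intro:homog}
A homogeneous graph with a given vertex set is determined up to equivalence by the conjugacy relation between the powers of the vertex generators, together with the number of edges in each conjugacy class taken up to inversion.
\end{introthm}

Homogeneous graphs look very special, but there is one around every redundant vertex $z$. To find it, take the edges that the generator of $z$ can reach by conjugation without leaving $z$, and replace their far endpoints by new vertices. We call a homogeneous piece of this kind a \textit{block}. By Theorem \ref{intro:homog}, it does not matter how $z$ is turned into a leaf inside a block. Moreover, any single move either takes place inside a suitable block or leaves one intact. This proves Theorem \ref{intro:cancel}.

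\paragraph{Relation with earlier work.} The elimination of redundant vertices, and the matching of the vertices of two fully reduced graphs, go back to Forester \cite{For06}. From \cite{ACK1} we take the affine notation, the moves, and the plan of eliminating one vertex at a time from a whole sequence of moves; Theorem \ref{intro:cancel} is implicit in Section 6 of that paper. The one-vertex case of Theorem \ref{intro:homog} is essentially the controlled linear algebra of \cite[Section 5]{ACK1}. Our proof of that case uses two of their ideas, namely the self-slide and a Euclidean algorithm. The invariants in Theorem \ref{intro:homog} are the linear invariants of \cite{ACK2}, where they are shown to be complete under different hypotheses.

The simplification comes from two places. First, in \cite{ACK1} a vertex is eliminated by an explicit formula depending on an ordered list of edges and a list of constants. Four separate arguments are needed to remove the dependence on these choices, and the formula must then be compared with each move. Blocks and Theorem \ref{intro:homog} replace all of this. Second, the linear algebra in \cite{ACK1} relies on a theorem about Nielsen equivalence of big tuples proved in \cite[Appendix B]{ACK2}. We replace it by the short Lemma \ref{lem:tuples}. No result of \cite{ACK1} or \cite{ACK2} is assumed.

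\paragraph{Guide for the reader.} Section \ref{sec:prelim} contains the definitions and the statement of Forester's theorem. We prove Theorem \ref{intro:homog} in Section \ref{sec:homog}, Theorem \ref{intro:cancel} in Section \ref{sec:cancel}, and Theorem \ref{intro:main} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation, following \cite{ACK1,ACK2}, and collects a few direct consequences of the definitions.

\subsection{The affine representation}

We write the multiplicative group of non-zero rational numbers additively, as
\[
\bA=\bbZ/2\bbZ\oplus\bigoplus_{\ell\text{ prime}}\bbZ .
\]
Let $\bs\in\bA$ correspond to $-1$, and let $\pA$ be the submonoid corresponding to the non-zero integers. The \textbf{support} $\supp\bx$ of $\bx\in\bA$ is the set of primes at which $\bx$ has a non-zero coordinate. For $\bx,\bw\in\pA$, we have $\supp\bx\subseteq\supp\bw$ if and only if $k\bw-\bx\in\pA$ for all large $k$.

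\begin{defn}[Graph]
A \textbf{point} over a finite set $V$ is a formal sum $v+\ba$ with $v\in V$ and $\ba\in\pA$. We say that it \textbf{lies at} $v$, and we identify $v$ with $v+\mathbf 0$. An \textbf{edge} $p\edge q$ is an unordered pair of points, possibly equal, called its \textbf{endpoints}. A \textbf{graph} $\Gamma$ consists of a finite set $V(\Gamma)$ of vertices and a finite family of edges over $V(\Gamma)$, with repetitions allowed.
\end{defn}

The edge $u+\ba\edge v+\bb$ stands for an edge joining $u$ to $v$ whose two labels are the integers corresponding to $\ba$ and $\bb$. Thus GBS graphs are exactly the connected graphs. We write $\sqcup$ for the union of families of edges, and $\Gamma-f$ for $\Gamma$ with the edge $f$ deleted.

\subsection{Moves}

\begin{defn}[Moves]\label{def:moves}
By a \textbf{move} we mean one of the following four replacements of edges in a graph. Here $p,q,r$ are arbitrary points and $\bx,\by,\bw,\bw'\in\pA$.
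\begin{enumerate}
\item \textbf{Edge sign-change}: $p\edge q$ becomes $p+\bs\edge q+\bs$.
\item \textbf{Slide} of the second edge along the first:
\[
\begin{cases} p\edge q\\ r\edge p+\bx\end{cases}
\quad\text{becomes}\qquad
\begin{cases} p\edge q\\ r\edge q+\bx.\end{cases}
\]
\item \textbf{Swap}, where $\supp\bx\subseteq\supp\bw\cap\supp\bw'$:
\[
\begin{cases} p\edge p+\bw\\ p+\bx\edge p+\bx+\bw'\end{cases}
\quad\text{becomes}\qquad
\begin{cases} p\edge p+\bw'\\ p+\bx\edge p+\bx+\bw.\end{cases}
\]
\item \textbf{Connection}, where $\bx+\by=k\bw$ for some integer $k\ge0$:
\[
\begin{cases} p\edge p+\bw\\ q\edge p+\bx\end{cases}
\quad\text{becomes}\qquad
\begin{cases} q\edge q+\bw\\ p\edge q+\by.\end{cases}
\]
\end{enumerate}
Each move is undone by a move of the same kind. Two graphs with the same vertex set are \textbf{equivalent}, written $\Gamma\sim\Delta$, if they are related by a sequence of moves.
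\end{defn}

Two more operations appear in Theorem \ref{intro:main}. A \textbf{vertex sign-change} at $v$ adds $\bs$ to every endpoint lying at $v$. Given an edge $v\edge v+\bw$ and $\by\in\pA$ with $\supp\by\subseteq\supp\bw$, an \textbf{induction} at $v$ adds $\by$ to every endpoint of every other edge that lies at $v$.

A \textbf{substitution} $j$ assigns to each element of a set $V$ a point over a set $V'$. It extends to points by $j(v+\ba)=j(v)+\ba$, and hence to edges. Since the points in Definition \ref{def:moves} are arbitrary, \textit{a substitution carries every move to a move of the same kind}.

\begin{lem}[Sign-changes first]\label{lem:signs}
Equivalent graphs are related by a sequence of moves in which all the edge sign-changes come first.
\end{lem}
\begin{proof}
It suffices to move an edge sign-change in front of a slide, swap or connection. This is clear unless it affects one of the two resulting edges. In that case, add $\bs$ to the following letters in Definition \ref{def:moves}: for a slide, to $p,q,\bx$ or to $r,\bx$; for a swap, to $p,\bx$ or to $\bx$; for a connection, to $q,\bx,\by$ or to $p,\bx,\by$. We obtain a valid move in which the first, respectively second, edge on the right has changed sign, and exactly one edge on the left has changed sign.
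\end{proof}

\subsection{Conjugacy classes}

An edge $p\edge q$ allows a \textbf{step} between $p+\bx$ and $q+\bx$ for every $\bx\in\pA$, and a \textbf{path} is a finite sequence of consecutive steps. Two points are \textbf{conjugate}, written $p\approx q$, if they are joined by a path. This implies $p+\bx\approx q+\bx$ for all $\bx\in\pA$. We write $p\preceq q$ if $q\approx p+\bx$ for some $\bx\in\pA$; this relation is a preorder.

The \textbf{type} of a point $p$ is the union of the conjugacy classes of $p$ and $p+\bs$, and the type of an edge is the common type of its endpoints. The \textbf{conjugacy data} of a graph consist of its vertex set, the relation $\approx$, and the multiset of the types of its edges.

\begin{lem}\label{lem:conj}\leavevmode
\begin{enumerate}
\item Equivalent graphs have the same conjugacy data.
\item If an endpoint of an edge $f$ of $\Gamma$ is replaced by a point conjugate to it in $\Gamma-f$, the resulting graph is equivalent to $\Gamma$.
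\end{enumerate}
\end{lem}
\begin{proof}
(1) As moves are reversible, the invariance of $\approx$ follows if the endpoints of each new edge are conjugate in the old graph. This is clear for sign-changes and slides. For a swap we have $p+\bx\approx p+\bx+\bw$, and $p\approx p+k\bw\approx p+k\bw+\bw'\approx p+\bw'$ for large $k$. For a connection we have $q\approx p+\bx\approx p+\bx+\bw\approx q+\bw$ and $p\approx p+\bx+\by\approx q+\by$. A sign-change preserves types. In the other moves the two edges have, both before and after, the types of $p$ and $r$, of $p$ and $p+\bx$, and of $p$ and $q$, respectively.

(2) Perform one slide for each step of a path.
\end{proof}

\begin{defn}[Totally reduced]\label{def:reduced}
A vertex $v$ is \textbf{redundant} if it is conjugate to a point not lying at $v$. A graph is \textbf{fully reduced} if it has no redundant vertex. It is \textbf{totally reduced} if, in addition, the following holds at each vertex $v$: if $v\approx v+\bb$ for some $\bb$ of non-empty support, then there is an edge $v\edge v+\bw$ such that $\supp\bb\subseteq\supp\bw$ for all such $\bb$.
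\end{defn}

\begin{remark*}
The definition in \cite{ACK1} asks for the edge $v\edge v+\bw$ at every vertex. We ask for it only where it is needed, which can only weaken the hypothesis of Theorem \ref{intro:main}.
\end{remark*}

\subsection{Leaves, collapses and expansions}

Let $\Gamma$ be a graph, let $p$ be one of its points, and let $z\notin V(\Gamma)$. We denote by $\Gamma\oplus_p z$ the graph obtained by adding the vertex $z$ and the edge $z\edge p$, and we say that a \textbf{leaf} has been attached at $p$.

\begin{lem}[Leaves]\label{lem:leaf}
Let $p$ be a point over $V$, let $z\notin V$, and let $\rho$ be the substitution that fixes $V$ and sends $z$ to $p$.
\begin{enumerate}
\item If $V(\Gamma)=V$, then $\rho$ takes conjugate points of $\Gamma\oplus_p z$ to conjugate points of $\Gamma$. In particular, attaching a leaf does not change the relations $\approx$ and $\preceq$ between the points of $\Gamma$.
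\item If a graph $\Omega$ over $V\cup\{z\}$ consists of the edge $z\edge p$ and a family $E$ of further edges, then $\Omega\sim\rho(E)\oplus_p z$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $\rho$ sends a step along $z\edge p$ to a single point and fixes all other steps. For (2), slide every endpoint of $E$ lying at $z$ along $z\edge p$.
\end{proof}

In the situation of (2), the passage from $\Omega$ to the graph $\rho(E)$ over $V$ is a \textbf{collapse}, and its inverse is an \textbf{expansion}. The following is the only result that we quote.

\begin{thm}[Forester {\cite[Theorem 1.1 and Corollary 6.10]{For02}}; see also {\cite[Section 2]{For06}}]\label{thm:forester}
Two GBS graphs representing the same non-elementary group are related, up to renaming the vertices, by a finite sequence of collapses, expansions, edge sign-changes and vertex sign-changes.
\end{thm}

\section{Homogeneous graphs}\label{sec:homog}

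In this section we prove Theorem \ref{intro:homog}. Connections reduce it to the case of one vertex, and that case is settled by a Euclidean algorithm.

\begin{defn}[Homogeneous graph]
A graph is \textbf{homogeneous} if $p\preceq q$ whenever each of $p,q$ is a vertex or an endpoint of an edge.
\end{defn}

This property depends only on the conjugacy data, so it is preserved by moves.

\subsection{Isolating a vertex}

\begin{lem}\label{lem:isolate}
Let $K$ be a homogeneous graph with at least one edge, and let $v$ be a vertex.
\begin{enumerate}
\item If $K$ has another vertex, then $K\sim L\oplus_p v$ for some graph $L$ and some point $p$ of $L$.
\item If $v$ is the only vertex, then $K$ is equivalent to a graph with an edge $v\edge v+\bw$ in which every endpoint $v+\ba$ satisfies $\supp\ba\subseteq\supp\bw$.
\end{enumerate}
\end{lem}
\begin{proof}
Any endpoint $p$ satisfies $p\preceq v$, so there is a path from $v$ to a point $p+\bx$. Its first step (or $p$ itself, if it has no steps) shows that $v$ or $v+\bs$ is an endpoint. After a sign-change, there is an edge $t$ with endpoint $v$. If the other endpoint of $t$ does not lie at $v$, we conclude by Lemma \ref{lem:leaf}(2). Otherwise $t$ is $v\edge v+\bw$, and we set
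\[
C=\{v+\bx:\bx\in\pA,\ \supp\bx\subseteq\supp\bw\}.
\]

Suppose that some edge joins a point $v+\bx\in C$ to a point $q\notin C$. Choose $k$ so large that $\by=k\bw-\bx$ belongs to $\bw+\pA$. A connection turns $t$ and this edge into $q\edge q+\bw$ and $v\edge q+\by$, and we take the latter as our new $t$. Either $q$ does not lie at $v$, and we conclude as before, or the new $t$ is $v\edge v+\bw'$ with $\supp\bw'\supsetneq\supp\bw$. No new primes have been introduced, so this can happen only finitely many times.

We may therefore assume that no edge has exactly one endpoint in $C$. Since $p+\bx\in C$ implies $p\in C$, no path leaves $C$, and every point $p\preceq v$ belongs to $C$. By homogeneity, $v$ is the only vertex and all endpoints belong to $C$.
\end{proof}

\begin{lem}\label{lem:strip}
If $L\oplus_p z$ and $L'\oplus_{p'}z$ are homogeneous and have the same conjugacy data, then the same holds for $L$ and $L'$, and $p\approx p'$ in $L$.
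\end{lem}
\begin{proof}
In both cases we delete one edge of the type of $z$, and $p\approx z\approx p'$. Everything now follows from Lemma \ref{lem:leaf}(1).
\end{proof}

\subsection{Generating tuples}

Fix a finite set $S$ of primes. Let $\bA_S$ be the group of elements of $\bA$ with support in $S$, and call such an element \textbf{positive} if its coordinate at each prime of $S$ is strictly positive. Fix a subgroup $H\le\bA_S$, and call a tuple $(\bx_1,\dots,\bx_n)$ \textbf{admissible} if it generates $H$ and $\bx_1$ is positive.

\begin{lem}\label{lem:tuples}
Any two admissible $n$-tuples are related by a sequence of the following operations:
\begin{enumerate}
\item[(a)] for some $i\ge2$, replace $\bx_i$ by $-\bx_i$, or by $\bx_i\pm\bx_m$ with $m\ne i$;
\item[(b)] exchange $\bx_1$ with a positive entry $\bx_i$.
\end{enumerate}
\end{lem}
\begin{proof}
The torsion subgroup $T$ of $H$ is contained in $\{\mathbf 0,\bs\}$. Let $\bh_1,\dots,\bh_d$ be a basis of a complement of $T$. For any surjection $\alpha:\bbZ^n\to H$, preimages of the $\bh_i$ form a basis of a complement of $\alpha^{-1}(T)$. Moreover, $\alpha^{-1}(T)$ has a basis mapping to $(\bs,\mathbf 0,\dots,\mathbf 0)$ if $T\neq0$, and to zeros otherwise. Hence $\GL_n(\bbZ)$ acts transitively on the generating $n$-tuples of $H$.

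So let $(\bx_i)$ and $(\bx'_i)=U(\bx_i)$ be admissible, with $U\in\GL_n(\bbZ)$. The operations (a) generate all the matrices in $\GL_n(\bbZ)$ with first row $(1,0,\dots,0)$. Applying them to $(\bx_i)$, we may assume that the first row of $U$ is $(\lambda,\mu,0,\dots,0)$ with $\mu\ge0$, where $\mu=0$ if $n=1$. We argue by induction on $\mu$.

If $\mu>0$, add a multiple of $\bx_1$ to $\bx_2$ so that $-\mu<\lambda\le0$. Then $\mu\bx_2=\bx_1'-\lambda\bx_1$ is positive, so $\bx_2$ is positive. Exchanging $\bx_1$ and $\bx_2$, and changing the sign of the second entry, replaces $\mu$ by $|\lambda|<\mu$.

If $\mu=0$, then $\lambda=\pm1$. If $\lambda=-1$, then both $\bx_1$ and $-\bx_1$ are positive, which forces $S=\emptyset$ and $\bx_1=-\bx_1$. So we may take $\lambda=1$, and then $U$ is a product of operations (a).
\end{proof}

\subsection{The classification}

\begin{thm}[Classification of homogeneous graphs]\label{thm:homog}
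Two homogeneous graphs with the same conjugacy data are equivalent.
\end{thm}
\begin{proof}
We use induction on the number of vertices. If there are at least two, Lemma \ref{lem:isolate} lets us assume that the graphs are $L\oplus_p v$ and $L'\oplus_{p'}v$. By Lemma \ref{lem:strip} and induction we have $L\sim L'$ and $p\approx p'$ in $L$, and we conclude by Lemma \ref{lem:conj}(2).

Suppose now that there is a single vertex $v$, and $n\ge1$ edges. By Lemma \ref{lem:isolate}, each of the two graphs can be put in the form
\begin{equation}\label{eq:form}
\begin{cases}
v\edge v+\bx_1\\
v+\bb_i\edge v+\bb_i+\bx_i & (2\le i\le n),
\end{cases}
\end{equation}
where all the vectors belong to $\bA_S$ for $S=\supp\bx_1$, and $\bx_1$ is positive. Let $\ba,\ba'\in\bA_S\cap\pA$ and $1\in I\subseteq\{1,\dots,n\}$. Then
\begin{equation}\label{eq:reach}
v+\ba\approx v+\ba'\text{ using only the edges indexed by }I
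\quad\Longleftrightarrow\quad
\ba'-\ba\in\langle\bx_i:i\in I\rangle .
\end{equation}
Indeed, once we have gone up far enough along the first edge, any prescribed sequence of edges can be crossed, and afterwards we come back down along the first edge. The other implication is clear.

The relation $\approx$ therefore determines both $S$, which is the set of primes occurring in the points conjugate to $v$, and $H=\langle\bx_1,\dots,\bx_n\rangle$. The types of the edges determine the cosets $\bb_i+H+\langle\bs\rangle$ up to order. After reordering the edges and changing signs, the two graphs have the same cosets $\bb_i+H$. We fix these cosets. Every admissible tuple then occurs in some graph \eqref{eq:form}, since we can add large multiples of $\bx_1$ to the $\bb_i$.

We claim that, for a given admissible tuple, the equivalence class of \eqref{eq:form} does not depend on the representatives $\bb_i$. Let us change one of them from $\bb_i$ to $\bb_i'$, and put $H_i=\langle\bx_m:m\ne i\rangle$. By \eqref{eq:reach} and Lemma \ref{lem:conj}(2), either endpoint of the $i$-th edge can be translated by any element of $H_i$, as long as it remains a point. Adding the same multiple of $\bx_1$ to $\bx_i$ in both graphs, we may thus assume that $\bx_i$ is positive. By symmetry we may also assume that $\bb_i'-\bb_i=k\bx_i+\bh$ with $k\ge0$ and $\bh\in H_i$. Now swap the first and the $i$-th edge, slide both ends of the $i$-th edge $k$ times along the first, and swap back. This adds $k\bx_i$ to $\bb_i$. Translating both endpoints by $\bh$ proves the claim.

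Finally, the operations of Lemma \ref{lem:tuples} preserve this equivalence class. Replacing $\bx_i$ by $-\bx_i$ amounts to reading the $i$-th edge backwards. Replacing $\bx_i$ by $\bx_i\pm\bx_m$ is a translation of its second endpoint, which is possible if $\bb_i$ is chosen large. Operation (b) is a swap. So the two graphs are equivalent by Lemma \ref{lem:tuples}.
\end{proof}

\section{Cancellation}\label{sec:cancel}

Throughout this section, $\Omega$ is a graph with a redundant vertex $z$, and $V=V(\Omega)\setminus\{z\}$. We associate with $\Omega$ an equivalence class of graphs over $V$, and we show that moves on $\Omega$ do not change it.

\subsection{Blocks and projections}

\begin{defn}[Block]\label{def:block}
A \textbf{block} of $\Omega$ is a homogeneous graph $K$, whose vertices are $z$ and at least one other, together with a decomposition
\[
\Omega=j(K)\sqcup E
\]
of the edges of $\Omega$. Here $j$ is a substitution that fixes $z$ and sends the other vertices of $K$ to points over $V$.
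\end{defn}

\begin{defn}[Projection]
Given a block as above, use Lemma \ref{lem:isolate} to choose $L$ and $o$ with $K\sim L\oplus_o z$. Let $\rho$ be the substitution that fixes $V$ and sends $z$ to $j(o)$. The graph
\[
\Sigma=j(L)\sqcup\rho(E)
\]
with vertex set $V$ is called a \textbf{projection} of $\Omega$ through $K$.
\end{defn}

Transporting the moves on $K$ by $j$, and then applying Lemma \ref{lem:leaf}(2), we get
\begin{equation}\label{eq:proj}
\Omega\sim\Sigma\oplus_{j(o)}z.
\end{equation}
In particular, $\rho$ takes conjugate points of $\Omega$ to conjugate points of $\Sigma$.

\begin{lem}[Construction of blocks]\label{lem:blocks}
Let $J$ be a graph with a vertex $z$ such that $z\preceq u$ for all vertices $u$ of $J$. Let $j$ be a substitution that fixes $z$ and sends the other vertices of $J$ to points over $V$. Suppose that $j(J)$ is a subfamily of $\Omega$ containing every edge with an endpoint at $z$. Then the subgraph $J_z$, formed by the vertices $u\preceq z$ and by the edges whose endpoints are $\preceq z$, is a block of $\Omega$.
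\end{lem}
\begin{proof}
The set $D$ of points $p\preceq z$ of $J$ is a union of conjugacy classes, and $p+\bx\in D$ implies $p\in D$. Hence $J_z$ is a subgraph, and a path starting in $D$ uses only edges of $J_z$. Every vertex or endpoint $p$ of $J_z$ satisfies $z\preceq p\preceq z$ in $J$, and therefore also in $J_z$. So $J_z$ is homogeneous. Since $z$ is redundant, some path in $\Omega$ starts at $z$ and first reaches a point over $V$ at its last step. This path lifts to $J$, so $J_z$ has a vertex other than $z$.
\end{proof}

Let $\Omega^\circ$ consist of the edges of $\Omega$ having an endpoint at $z$, where each endpoint over $V$ is replaced by a separate new vertex. Let $j$ send each new vertex to the point that it replaces. Each new vertex is conjugate to a point at $z$, so Lemma \ref{lem:blocks} applies. We call the block $\St(\Omega)=(\Omega^\circ)_z$ the \textbf{star} of $\Omega$. In particular, projections exist.

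\begin{prop}[Independence of the choices]\label{prop:indep}
Any two projections of $\Omega$ are equivalent.
\end{prop}
\begin{proof}
First fix the block, and suppose that $K\sim L\oplus_o z\sim L'\oplus_{o'}z$. Let $\rho,\rho'$ be the corresponding substitutions. By Lemma \ref{lem:strip} and Theorem \ref{thm:homog}, we have $L\sim L'$ and $o\approx o'$ in $L$. Corresponding endpoints of $\rho(E)$ and $\rho'(E)$ are thus conjugate in $j(L)$, so
\[
j(L)\sqcup\rho(E)\ \sim\ j(L)\sqcup\rho'(E)\ \sim\ j(L')\sqcup\rho'(E).
\]
Each block therefore determines a single equivalence class of projections.

Next, suppose that $K$ itself has a block, say $K=i(K_0)\sqcup E_0$ with $K_0\sim L_0\oplus_o z$. Then $K_0$ is a block of $\Omega$ by means of $ji$. By \eqref{eq:proj} we may project $\Omega$ through $K$ by taking for $L$ the projection of $K$ through $K_0$, with the leaf attached at $i(o)$. The result is $ji(L_0)\sqcup\rho\bigl(j(E_0)\sqcup E\bigr)$, where $\rho(z)=ji(o)$. This is also a projection of $\Omega$ through $K_0$. So $K$ and $K_0$ determine the same class.

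Finally, let $K$ be any block. The vertex $z$ is redundant in $K$, by homogeneity. Moreover $K^\circ$ is a subgraph of $\Omega^\circ$, compatibly with the substitutions to $\Omega$. Hence $\St(K)$ is a block both of $K$ and of $\St(\Omega)$, and $K$ determines the same class as $\St(\Omega)$.
\end{proof}

\subsection{Projections and moves}

\begin{prop}[Invariance under moves]\label{prop:moves}
If $\Omega\sim\Omega'$, then the projections of $\Omega$ and $\Omega'$ are equivalent.
\end{prop}
\begin{proof}
We may assume that $\Omega$ and $\Omega'$ differ by one move. By Proposition \ref{prop:indep}, we are free to choose the block $\Omega=j(K)\sqcup E$ according to the move. The conclusion holds in each of the following situations.

\begin{enumerate}
\item[(i)] \textit{The move is the image of a move on $K$.} Then $\Omega'=j(K')\sqcup E$ with $K'\sim K$. The same $L$ and $o$ serve for both graphs and give the same projection.

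\item[(ii)] \textit{The edges replaced by the move belong to $E$.} Then $K$ is also a block of $\Omega'$, and we use the same $L$ and $o$. A sign-change, swap or connection on $E$ is carried by $\rho$ to a move on $\Sigma$. If an edge $f\in E$ slides, its old and new endpoints are conjugate in $\Omega-f$. By \eqref{eq:proj} applied to $\Omega-f$, their images under $\rho$ are conjugate in $\Sigma-\rho(f)$. We conclude by Lemma \ref{lem:conj}(2).

\item[(iii)] \textit{$K$ is the star, and an edge of $j(K)$ slides along an edge $p\edge q$ over $V$.} The endpoint that moves is $j(u)=p+\bx$, for a vertex $u\neq z$ of $K$ lying on no other edge. So $\Omega'=j'(K)\sqcup E$, where $j'(u)=q+\bx$ and $j'$ agrees with $j$ elsewhere. Use the same $L$ and $o$. Both projections contain the edge $p\edge q$, and they differ only in that some endpoints $p+\bx+\by$ of other edges are replaced by $q+\bx+\by$. So they are related by slides.
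\end{enumerate}

It remains to find a suitable block. For an edge sign-change, the star is in situation (i) or (ii). For the other moves we use the letters $p,q,r$ of Definition \ref{def:moves}, ignoring those that do not occur in the formula. If neither $p$ nor $q$ lies at $z$, the star is in situation (ii) or (iii).

Suppose that $p$ or $q$ lies at $z$. We build a graph $J$ in the same way as $\Omega^\circ$, except for the two edges of the move. These are both included and are written by the formula of Definition \ref{def:moves}, where each of the letters $p,q,r$ that denotes a point over $V$ is replaced by one new vertex. The move is then the image of a move on $J$. In $J$ we have $p\preceq q\preceq p$ for a slide or a connection, and $p\preceq r$ for a slide. Since $p$ or $q$ lies at $z$, it follows that $z\preceq u$ for every vertex $u$ of $J$. By Lemma \ref{lem:blocks}, $J_z$ is a block.

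In a swap or a connection, the endpoints of the two edges are all $\preceq$ one another, so $J_z$ contains both edges or neither. In a slide, if $J_z$ contains the sliding edge then it contains the other one too, as $p\preceq p+\bx$. In every case $J_z$ is in situation (i) or (ii).
\end{proof}

\begin{thm}[Cancellation]\label{thm:cancel}
If $\Gamma\oplus_p z\sim\Delta\oplus_q z$, then $\Gamma\sim\Delta$.
\end{thm}
\begin{proof}
The graph with a single edge $z\edge u$ is a block of $\Gamma\oplus_p z$, with $j(u)=p$, and $\Gamma$ is a projection through it. In the same way $\Delta$ is a projection of $\Delta\oplus_q z$. Apply Proposition \ref{prop:moves}.
\end{proof}

\section{Sequences of moves}\label{sec:main}

We now deduce Theorem \ref{intro:main}. Forester's theorem makes the two graphs equivalent after attaching leaves. Inductions are used to give them the same vertex set, and then the leaves are cancelled.

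A \textbf{stabilization} of $\Gamma$ is a graph obtained by attaching finitely many leaves at points of $\Gamma$. A leaf attached to another leaf can be slid down to $\Gamma$, so a stabilization of a stabilization is equivalent to a stabilization.

\begin{lem}\label{lem:stable}
Let $\Gamma$ and $\Delta$ be GBS graphs representing the same non-elementary group. After renaming the vertices of $\Delta$, they have equivalent stabilizations.
\end{lem}
\begin{proof}
Up to renaming, a vertex sign-change at $v$ is obtained by attaching a leaf $z\edge v+\bs$, changing the sign of this edge, and collapsing $v$. So Theorem \ref{thm:forester} gives a sequence $\Gamma=\Omega_0,\dots,\Omega_N=\Delta$ of collapses, expansions and edge sign-changes. We give each vertex created along the way a name not used before.

Suppose inductively that $\Gamma^*\sim\Omega_i^*$ are stabilizations of $\Gamma$ and $\Omega_i$ involving only the names used so far. If the next step is a sign-change or a collapse, then $\Omega_i^*$ is equivalent to a stabilization of $\Omega_{i+1}$, by Lemma \ref{lem:leaf}(2). If it is an expansion, then $\Omega_{i+1}\sim\Omega_i\oplus_p z$ by the same lemma, and we attach the leaf $z\edge p$ to both $\Gamma^*$ and $\Omega_i^*$.
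\end{proof}

\begin{thm}\label{thm:main}
Let $\Gamma$ and $\Delta$ be totally reduced GBS graphs representing the same non-elementary group. Then $|V(\Gamma)|=|V(\Delta)|$. Up to renaming the vertices, $\Delta$ can be transformed into $\Gamma$ by a sequence of sign-changes and inductions followed by a sequence of slides, swaps and connections.
\end{thm}
\begin{proof}
Take equivalent stabilizations $\Gamma^*\sim\Delta^*$. They have the same vertex set and the same conjugacy relation, which restricts to the relations of $\Gamma$ and $\Delta$ by Lemma \ref{lem:leaf}(1).

Each $v\in V(\Gamma)\setminus V(\Delta)$ is a leaf of $\Delta^*$, attached at a point $\beta(v)+\bx_v$ with $\beta(v)\in V(\Delta)$. For $v\in V(\Gamma)\cap V(\Delta)$, put $\beta(v)=v$ and $\bx_v=\mathbf 0$. Symmetrically, each $u\in V(\Delta)$ is conjugate to a point $\gamma(u)+\by_u$ with $\gamma(u)\in V(\Gamma)$. Thus $v$ is conjugate to a point at $\gamma\beta(v)$, and $u$ to a point at $\beta\gamma(u)$. Since both graphs are fully reduced, $\beta$ and $\gamma$ are mutually inverse. In particular $|V(\Gamma)|=|V(\Delta)|$, and $\beta$ maps $V(\Gamma)\setminus V(\Delta)$ onto $V(\Delta)\setminus V(\Gamma)$.

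Let $v\in V(\Gamma)\setminus V(\Delta)$ and $u=\beta(v)$. We exchange the roles of $u$ and $v$ in $\Delta^*$, using the edge $v\edge u+\bx_v$.
\begin{itemize}
\item If $\supp\bx_v=\emptyset$, then up to a sign-change this edge is $u\edge v+\bx_v$. Slide all the other endpoints at $u$ along it. The effect on $\Delta$ is to rename $u$ as $v$, with a vertex sign-change if $\bx_v=\bs$.
\item Otherwise, note that $u\approx u+\bx_v+\by_u$. As $\Delta$ is totally reduced, it has an edge $u\edge u+\bw$ with $\supp\bx_v\subseteq\supp\bw$. Choose $k$ with $\by=k\bw-\bx_v\in\pA$. A connection turns these two edges into $v\edge v+\bw$ and $u\edge v+\by$. Slide all the other endpoints at $u$ along the latter. The effect on $\Delta$ is to rename $u$ as $v$ and to perform the induction that adds $\by$.
\end{itemize}
In both cases $u$ becomes a leaf, and we obtain a stabilization of the modified graph. Only endpoints at $u$ and $v$ have changed, so we can treat all the vertices $v\in V(\Gamma)\setminus V(\Delta)$ one after the other.

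We end with a graph $\Delta_1$, obtained from $\Delta$ by inductions, vertex sign-changes and renaming, such that $V(\Delta_1)=V(\Gamma)$ and a stabilization of $\Delta_1$ is equivalent to $\Gamma^*$. Cancelling the leaves one at a time by Theorem \ref{thm:cancel}, we get $\Delta_1\sim\Gamma$. By Lemma \ref{lem:signs}, the edge sign-changes in this equivalence can be performed first.
\end{proof}

\begin{remark}
The proof only uses that $\Gamma$ is fully reduced, and it needs at most one induction or vertex sign-change at each vertex of $\Delta$. Like the proof in \cite{ACK1}, it works with labeled graphs and does not keep track of the isomorphism induced by the moves. It therefore does not address the question, raised in \cite[Section 9]{ACK1}, of whether the theorem lifts to Bass-Serre trees.
\end{remark}

\end{document}
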